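\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{{\cal V}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\title{\Large \bf An optimal bound on the cosmological constant from a
large hierarchy in stable Randall-Sundrum braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider warped two-brane models with an induced cosmological
constant $\Omega$ and any number of backreacting bulk scalars, with
arbitrary bulk and brane potentials. Without scalars, a hierarchy
$\eps$ between the branes is known to require
$\Omega\ge-3k^2\eps^2$ and to leave positive $\Omega$ unrestricted. We
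show that in every tachyon-free vacuum positive $\Omega$ is bounded as
well: $\Omega\le3\,[C_*+O(\eps^{2/5})]\,k^2\eps^2$, where $k$ is the
bulk curvature scale at the visible brane. The constant $C_*$ is
universal and optimal. It is fixed by a first order differential
equation and lies between $0.51$ and $0.54$. For small $\eps$, each
value of $\Omega/3k^2\eps^2$ in $[-1,C_*)$ occurs in a stable model. We
also obtain optimal bounds on the sum of the brane tensions when
$\Omega>0$, and on $|\Omega|$ when the visible tension is positive.
\end{abstract}

\maketitle

Three questions arise once the branes of the Randall-Sundrum (RS) model
\cite{RS} are allowed to curve:\\
(i) How large can the induced cosmological constant $\Omega$ be, if the
warp factor is to produce a hierarchy $\eps=10^{-n}$ with
$n\simeq16$?\\
(ii) Which brane tensions are compatible with a given $\Omega$?\\
(iii) How do the answers change when the fields which stabilize the
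extra dimension are included, together with their backreaction?

Das, Maity and SenGupta \cite{DMS} answered (i) and (ii) for an empty
anti-de Sitter bulk of curvature scale $k$, using curved brane
solutions of the kind found in \cite{bent}. In terms of
$\omega^2=|\Omega|/3k^2$, they showed that negative $\Omega$ must obey
$\omega^2\le\eps^2$ and allows a visible tension of either sign. For
positive $\Omega$ they found a negative tension and no bound, and they
left stabilization open. It was later studied with a Goldberger-Wise
scalar \cite{GW} on the fixed background \cite{KMS}, and through the
four dimensional radion potential \cite{BS}.

It has long been expected that rapid expansion destabilizes the radion.
Without scalars the de Sitter radion is a tachyon \cite{GS}, and limits
on the Hubble rate were estimated for the Goldberger-Wise model in
\cite{CF}. The work closest to ours is that of Frolov and Kofman
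\cite{FK}. For one scalar with stiff brane potentials they reduced the
stability problem to a Sturm-Liouville equation. They bounded the
radion mass by integrals over the background profile, and inferred a
Hubble rate of at most about a TeV in the popular models. Their bound
must be evaluated anew for each profile. We know of no earlier result
which limits $\Omega$ in terms of the hierarchy for all potentials.

Here we obtain such a limit, with the best possible constant, by
optimizing over all stable profiles. The missing half of the bound of
\cite{DMS} then follows: a large hierarchy forces $\omega^2\le\eps^2$
for {\it both} signs of $\Omega$, whatever scalars are used for
stabilization.

We take the action on the orbifold $S^1/Z_2$ to be
\be
S=2M^3\!\int d^5x\sqrt{-G}\left[\tfrac12{\cal R}
-\tfrac12\gamma_{IJ}(\phi)\,\partial\phi^I\partial\phi^J-W(\phi)\right]
-\sum_i\int d^4x\sqrt{-g_i}\;\cV_i(\phi)~,
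\ee
with $i=hid,vis$. The number of scalars, their positive definite metric
$\gamma_{IJ}$ and the smooth potentials $W$, $\cV_i$ are arbitrary. The
vacuum is a smooth solution $\phi=\phi(z)$ with
\be
ds^2=e^{-2A}g_{\mu\nu}dx^\mu dx^\nu+dy^2
=u^{-2}\left(g_{\mu\nu}dx^\mu dx^\nu+dz^2\right),\qquad 0\le z\le L~,
\ee
where $g_{\mu\nu}$ is maximally symmetric with
$^4G_{\mu\nu}=-\Omega g_{\mu\nu}$. The hidden brane is at $z=0$ and the
visible brane at $z=L$, with $u(0)=1$ and $u(L)=1/\eps>1$. A prime
denotes $d/dz$, $D$ is the covariant $z$-derivative in field space, and
scalar products are taken with $\gamma_{IJ}$. Defining
\be
K=\Omega/3~,\qquad h=u'/u~,\qquad Q=|\phi'|^2/3\ge0~,
\ee
the field equations and junction conditions are
\bea
&&u''=(K+Q)\,u~,\quad\mbox{i.e.}\quad h'=K+Q-h^2~,\label{e1}\\
&&u^2(h^2-K)=\tfrac14u^2Q-\tfrac16W~,\qquad
D\phi'-3h\phi'=u^{-2}\nabla W~,\label{e2}\\
&&u'=\frac{\eta_i\cV_i}{12M^3}~,\qquad
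u\phi'=\frac{\eta_i\nabla\cV_i}{4M^3}~,\qquad
\eta_{hid}=-\eta_{vis}=1~.\label{e3}
\eea
The natural generalization of the RS parameter $k$ is
\be
k^2\equiv\Big[u^2(h^2-K)\Big]_{z=L}
=\left[-\frac W6+\frac{|\nabla\cV_{vis}|^2}{192M^6}\right]_{z=L}~.
\label{kdef}
\ee
This is minus the bulk sectional curvature along the visible brane, so
it must lie below the cutoff of the theory. Without scalars
$W=\Lambda/2M^3$, and $k^2=-\Lambda/12M^3$ as usual. We measure the
cosmological constant by $\xi=\pm\omega^2/\eps^2$, that is
\be
\xi\equiv\frac{\Omega}{3k^2\eps^2}~,\qquad\mbox{so that}\qquad
\cV_{vis}^2=(12M^3k)^2(1+\xi)~.\label{xi}
\ee
We call a vacuum {\it stable} if it has no linearized mode with four
dimensional mass $m^2<0$.

Our results involve a number $h_*$, defined by Eq.(\ref{ode}) below,
and $C_*=1/(h_*^2-1)$. They obey
\be
1.69\le h_*\le1.72~,\qquad 0.51<C_*<0.54~.\label{encl}
\ee
We shall prove the following statements.

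\smallskip\noindent
{\bf (A)} If $\Omega<0$ then $\xi\ge-1$. If $\cV_{vis}\ge0$ then
$\Omega<0$ and $|\Omega|\le4k_0^2\eps^2$, where $-6k_0^2$ is the
smallest value of $W$ along the solution. The factor $4$ is optimal.

\smallskip\noindent
{\bf (B)} In every stable vacuum with $\Omega>0$,
\be
\cV_{hid}+\cV_{vis}\le-12M^3\,\Omega\int_{hid}^{vis}e^{2A}dy~,
\label{sum}
\ee
and the coefficient is optimal.

\smallskip\noindent
{\bf (C)} In every stable vacuum with $\Omega>0$,
\be
h_{vis}\equiv\frac{-\cV_{vis}\;\eps}{12M^3\sqrt K}\ \ge\
h_*-65\,\eps^{2/5}~,\qquad\xi=\frac1{h_{vis}^2-1}~.\label{main}
\ee
Hence $\xi\le C_*+O(\eps^{2/5})$, and $\xi<0.54$ whenever
$\eps\le10^{-16}$. If $\cV_{hid}\ge12M^3h_*\sqrt K$, then $\xi\le C_*$
exactly, for any $\eps$.

\smallskip\noindent
{\bf (D)} Each $\xi\in[-1,C_*)$ is realized by a stable model with one
scalar, for all sufficiently small $\eps$. For $-1<\xi<0$ both signs of
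$\cV_{vis}$ occur.

\smallskip\noindent
The main result is (C), together with its converse (D).

We begin by reducing stability to a condition on the warp factor alone.
For one scalar the condition is that of \cite{FK}. We need it for any
number of scalars and any brane potentials, and we use a coupled system
like the one employed for flat branes in \cite{multi}. Let
$\Box q=m^2q$ with respect to $g_{\mu\nu}$, and consider
\be
ds^2=u^{-2}\left[(1+2\Psi q)\,g_{\mu\nu}dx^\mu dx^\nu
+(1-4\Psi q)\,dz^2\right],\qquad\delta\phi=\chi q~,
\ee
where $F=(\Psi,\chi)$ depends on $z$ only. Define
\bea
\cC&=&\Psi'-2h\Psi+\tfrac13\phi'\cdot\chi~,\nn\\
\cE&=&\phi'\cdot D\chi-D\phi'\cdot\chi-h\,\phi'\cdot\chi
+(6Q-12K)\Psi~,\nn\\
\cL_\Psi&=&-\Psi''+3h\Psi'+(4Q-4h^2-2K)\Psi
-\tfrac23D\phi'\cdot\chi~,\nn\\
\cL_\chi&=&-D^2\chi+3hD\chi+{\cal M}\chi+2(\phi'\cdot\chi)\phi'
-4\Psi D\phi'~.
\eea
Here ${\cal M}\chi=u^{-2}\nabla_\chi\nabla W-R(\chi,\phi')\phi'$ is
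symmetric, with $R$ the curvature of $\gamma_{IJ}$. Differentiating the
scalar equation in (\ref{e2}) gives
${\cal M}\phi'=D^2\phi'-hD\phi'-(3h'+6h^2)\phi'$.

The linearized $(\mu z)$ Einstein equation is $\cC=0$. With its help
the $(zz)$ equation becomes $\cE=3m^2\Psi$, and the scalar equation
becomes $\cL_\chi=m^2\chi$. The ansatz solves the traceless $(\mu\nu)$
equation, and the trace follows from the Bianchi identity. The junction
conditions are
\be
\cC=0~,\qquad
D\chi+2\Psi\phi'=\frac{\eta_i}{4M^3u}\nabla_\chi\nabla\cV_i
\qquad(z=0,L)~.\label{bc}
\ee
A nonzero solution is not pure gauge. If $\Psi\not\equiv0$ it has a
Weyl tensor proportional to the traceless part of
$\Psi\nabla_\mu\nabla_\nu q$, whereas the background is conformally
flat. If $\Psi\equiv0$, then $\chi$ is orthogonal to $\phi'$ and so is
gauge invariant.

Using Eq.(\ref{e1}) and the expression for ${\cal M}\phi'$, one finds
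for arbitrary $F$
\be
\cC'-h\,\cC=\tfrac13\cE-\cL_\Psi~,\qquad
\cE'-2h\,\cE=(6Q-12K)\,\cC-\phi'\cdot\cL_\chi~.\label{id1}
\ee
Writing $\cL F=(\cL_\Psi,\cL_\chi)$, these combine into
\be
\cC[\cL F]=\left[-(\partial_z-2h)(\partial_z-h)+2Q-4K\right]\cC[F]~.
\label{id2}
\ee
By the first identity in (\ref{id1}), the scalar modes are exactly the
eigenfunctions $\cL F=m^2F$ which satisfy (\ref{bc}) and have
$\cC\equiv0$.

With the Robin conditions (\ref{bc}), $\cL$ is a regular self-adjoint
Sturm-Liouville system for the norm
$\|F\|^2=\int u^{-3}(6\Psi^2+|\chi|^2)\,dz$. Its resolvent preserves
the closed subspace $\cC\equiv0$. Indeed, let $(\cL+s)\tilde F=F$ with
$\cC[F]=0$ and $s$ large. By (\ref{id2}) and (\ref{bc}),
$\cC[\tilde F]$ solves a homogeneous Dirichlet problem, and therefore
vanishes. Thus the lowest scalar mass $m_0^2$ is the minimum of the
Rayleigh quotient of $\cL$ on this subspace.

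We evaluate the quotient on the trial functions
\be
\Psi=u^2Y~,\qquad\chi=-u^2X\phi'~,\qquad Y'=QX~,\qquad X(0)=X(L)=0~.
\label{trial}
\ee
They obey $\cC=0$. Since also $\chi=0$ on the branes, the quadratic
form has no boundary terms. Put $T=2Y-(uX)'/u$ and
$(\tilde\Psi,\tilde\chi)=(\cL+4K)F$. Eq.(\ref{id1}) gives
$\tilde\Psi=u^2QT$, and Eq.(\ref{id2}) then gives
$\phi'\cdot\tilde\chi=-3u^2(QT)'$. After one integration by parts,
\be
m_0^2+4K\le\frac1{\cal N}\int uQT^2dz~,\qquad
{\cal N}\equiv\tfrac13\|F\|^2=\int u\,(2Y^2+QX^2)\,dz~.\label{ray}
\ee
The potentials and the field space metric have dropped out.

Suppose that the vacuum is stable and $K>0$. For $\delta>0$ we can
arrange $T=1/(Q+\delta)$, since this amounts to the solvable Dirichlet
problem $-(P'/u)'+2QP/u=T'$ for $P=uX$. Eq.(\ref{ray}) then gives
$4K{\cal N}\le\int uT$. By the Cauchy-Schwarz inequality we also have
$(\int uT)^2=(2\int uY)^2\le2{\cal N}\int u$. Combining the two and
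letting $\delta\to0$,
\be
\int\frac uQ\,dz\le\frac1{2K}\int u\,dz~.\label{FKb}
\ee
This is the inequality of \cite{FK}, now for the whole class of models.
As $Q$ is smooth, it shows that $Q$ has no zeros.

For $Q>0$, let $\lambda_1>0$ be the lowest eigenvalue of
\be
-\left(\frac{uY'}Q\right)'+2uY=\lambda\,\frac{uY}Q~,\qquad
Y'(0)=Y'(L)=0~,\label{SL}
\ee
which is Eq.(17) of \cite{FK}. Its eigenfunction has $QT=\lambda_1Y$,
and inserting it in (\ref{ray}) gives $m_0^2+4K\le\lambda_1$. Therefore
\be
\mbox{stability and }K>0\quad\Longrightarrow\quad
Q>0\ \mbox{ and }\ \lambda_1\ge4K~.\label{nec}
\ee

Conversely, for either sign of $K$, every smooth $u$ with
$Q=u''/u-K>0$ and $\lambda_1>4K$ is the warp factor of a stable model
with one scalar. Set $\phi=\int\sqrt{3Q}\,dz$ and read off $W(\phi)$
from the first equation in (\ref{e2}); the second then follows. Take
$\cV_i$ quadratic, with value and slope fixed by (\ref{e3}) and with
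second derivative $\kappa$. This adds a positive multiple of
$\kappa\chi^2$ at each brane to the quadratic form. As
$\kappa\to\infty$, $m_0^2$ therefore increases to the minimum taken
with $\chi=0$ on the branes. For one scalar all such functions are of
the form (\ref{trial}), and
\be
{\cal N}^2=\left(\int uTY\right)^2
\le\int uQT^2\int\frac{uY^2}Q
\le\frac{\cal N}{\lambda_1}\int uQT^2~.
\ee
So $m_0^2\to\lambda_1-4K$, and a large finite $\kappa$ gives $m_0^2>0$.

There are no vector modes. The tensor modes obey
$-u^3(u^{-3}\psi')'=m^2\psi$ with Neumann conditions, and are never
tachyonic. For the massive ones, $u^{-3/2}\psi'$ solves a Dirichlet
Schr\"odinger problem with potential $\frac32(K+Q)+\frac34h^2$. All our
de Sitter examples have $h^2>K$, so they also respect the Higuchi bound
$m^2>2K$.

A useful family, found by Kanti, Lee and Olive \cite{KLO}, has constant
$Q>0$. In this case $Y=1$ is the lowest eigenfunction of (\ref{SL}), so
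$\lambda_1=2Q$ and the converse applies whenever $Q>2K$.

We now treat the regime $\Omega\le0$. For $\Omega<0$, Eq.(\ref{kdef})
gives $k^2>0$, and $\xi\ge-1$ is immediate from Eq.(\ref{xi}). This is
the bound of \cite{DMS}.

Next let $\cV_{vis}\ge0$, that is $u'(L)\le0$. If $K\ge0$, then $u$ is
convex by (\ref{e1}), and $u(L)>u(0)$ forces $u'(L)>0$. Hence $K<0$.
The maximum $u_m\ge1/\eps$ of $u$ is attained at some $z>0$, where
$u'=0$ and $u''\le0$. There $Q\le|K|$, and Eq.(\ref{e2}) gives
\be
|K|u_m^2\le\tfrac14|K|u_m^2+k_0^2~,\qquad\mbox{so that}\qquad
|\Omega|\le4k_0^2\eps^2~.
\ee
To see that this is optimal, take the Janus solution \cite{janus} with
constant $W=-6k_0^2$. It has $Q=\theta|K|w^6$, where $w=u/u_m$ and
$0<\theta<1$, and
\be
u'^2=|K|u_m^2\left[1-\tfrac\theta4-w^2+\tfrac\theta4w^8\right],\qquad
k_0^2=|K|u_m^2\left(1-\tfrac\theta4\right).
\ee
The bracket is positive for $0<w<1$, so any $\eps$ is possible. Placing
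the visible brane at or just beyond the turning point $w=1$, and
letting $\theta\to1$, gives $|\Omega|\to4k_0^2\eps^2$. These models are
stable for large $\kappa$, since $\lambda_1>0>4K$. This proves (A).

For constant $Q$ with $0<Q<|K|$, $u$ is a cosine and $h$ takes every
real value. We may put the visible brane at any value of $h$, and the
hidden brane as close as we like to the preceding zero of $u$. This
realizes each $\xi\in[-1,0)$, with either sign of the tension if
$\xi>-1$, for any $\eps$. For $K=0$ a hyperbolic sine realizes $\xi=0$.

We turn to the regime $\Omega>0$. Eq.(\ref{FKb}) and the Cauchy-Schwarz
inequality give $\int uQ\ge2K\int u$. Hence
\be
u'(L)-u'(0)=\int u\,(K+Q)\,dz\ge3K\int u\,dz~,
\ee
which is (\ref{sum}), because $dz=u\,dy$. Equality is approached for
constant $Q$ decreasing to $2K$. This proves (B). The field equations
alone, as in the sum rules of \cite{GKL}, give only one third of the
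right hand side of (\ref{sum}).

To prove (C) we rescale $z$ so that $K=1$. Then $h(L)=h_{vis}>0$, and
$\xi=1/(h_{vis}^2-1)$ by Eq.(\ref{kdef}). Let $Y$ solve the
differential equation (\ref{SL}) with $\lambda=4$, $Y(0)=1$ and
$Y'(0)=0$, and put $v=Y'/(QY)$. Then
\be
h'=1+Q-h^2~,\qquad v'=2-\frac4Q-Qv^2-hv~,\qquad v(0)=0~.\label{ric}
\ee
By Sturm's comparison theorem, $\lambda_1\ge4$ if and only if $v$ stays
finite on $[0,L]$ and $v(L)\ge0$. In that case $\lambda_1>4$ precisely
when $v(L)>0$. The choice of a model has thus become the choice of a
function $Q(z)>0$ which steers a point in the $(h,v)$ plane. We must
find the smallest $h$ at which a long trajectory can end with $v\ge0$.

Let $B(h)$ be continuous and piecewise $C^1$, with $\dot B+B^2>0$,
where a dot denotes $d/dh$. Define
\be
r=\sqrt{\dot B+B^2}~,\qquad J=4r-2+hB-(h^2-1)\dot B~.\label{J}
\ee
By (\ref{ric}), the difference $\Delta=v-B(h)$ obeys, for almost every
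$z$,
\be
\Delta'+(h+2QB)\Delta+Q\Delta^2=-J-\frac{(2-rQ)^2}Q~.\label{Del}
\ee
We call $B$ a {\it barrier} if $J\ge0$. For a barrier, whatever $Q(z)$
may be,
\be
\Delta(z_2)\le\Delta(z_1)\,
\exp\left[-\int_{z_1}^{z_2}(h+2QB)\,dz\right],\qquad z_1<z_2~.
\label{gron}
\ee
In particular, no trajectory crosses a barrier from below.

Two properties of $J$ will be used. On a straight line $B=B_0+sh$,
\be
J=4\sqrt{s+B^2}-2+s+B_0h~,\label{line}
\ee
which is convex in $h$ if $s>0$. Also, for $h>1$ and with
$U=(h^2-1)B$,
\be
(h^2-1)J=\Gamma-\left[(h^2-1)r-2\right]^2~,\qquad
\Gamma\equiv U^2+hU+6-2h^2~.\label{Gam}
\ee
Where $\Gamma\ge0$, the largest slope that a barrier can have is
therefore
\be
f(h,B)=\left(\frac{2+\sqrt\Gamma}{h^2-1}\right)^2-B^2~.
\ee
We extend $f$ continuously by replacing $\sqrt\Gamma$ with zero where
$\Gamma<0$. In the half plane $B\ge0$, one has $\Gamma\le0$ exactly
when $h\ge\sqrt3$ and $B\le b(h)$, where
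\be
b(h)=\frac{\sqrt{9h^2-24}-h}{2(h^2-1)}~.
\ee
Parametrize the curve $B=b(h)$ by $t=U/h\in[0,1)$, so that
$h^2=6/[(1-t)(2+t)]$. Differentiating $\Gamma=0$ gives
\be
\dot b-f(h,b)=\frac{8-16t-19t^2}{(h^2-1)^2(1+2t)(2+t)}~.\label{tang}
\ee
This is positive for $\sqrt3\le h<h_c$ and vanishes at $h_c$, where
\be
t_c=\frac{6\sqrt6-8}{19}~,\qquad h_c^2=\frac{11}3+\frac{\sqrt6}9~.
\ee
To five decimals, $h_c=1.98465$, $b(h_c)=0.23803$ and
$\dot b(h_c)=0.40648$. We now define $B_*$ and $h_*$ by integrating
towards {\it smaller} $h$:
\be
\dot B_*=f(h,B_*)~,\qquad B_*(h_c)=b(h_c)~,\qquad B_*(h_*)=0~.
\label{ode}
\ee

This definition makes sense. A solution exists because $f$ is
continuous. For $B\ge0$ the function $f+B^2$ is nondecreasing in $B$.
By Gronwall's inequality, this gives uniqueness towards smaller $h$ and
the following comparison rule. A nonnegative curve which starts on or
above $B_*$ and has slope at most $f$ stays on or above $B_*$ as $h$
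decreases, and likewise with both inequalities reversed. Moreover
$\dot B_*\ge4/(h_c^2-1)^2-b(h_c)^2>0.4$, so $B_*$ is increasing in $h$
and has a zero $h_*>1$.

We claim that $B_*>b$ on $[\sqrt3,h_c)$. Wherever $e=B_*-b\le0$ in this
range we have $\Gamma\le0$, and (\ref{tang}) gives
$\dot e<-(B_*+b)\,e$. If $e\le0$ at one point, then $e$ stays negative
up to and including $h_c$, which contradicts $e(h_c)=0$. It follows
that $h_*<\sqrt3$, that $\Gamma>0$ along $B_*$ for $h_*\le h<h_c$, and
that $J=0$ there.

Now extend $B_*$ to the whole line by setting
\be
B(h)=\begin{cases}
h-h_*~,& h\le h_*~,\\
B_*(h)~,& h_*\le h\le h_c~,\\
b(h_c)+\dot b(h_c)(h-h_c)~,& h\ge h_c~.
\end{cases}\label{bar}
\ee
On the first piece Eq.(\ref{line}) gives $J\ge3-h_*h>0$. The last piece
is tangent to the curve $\Gamma=0$ at $h_c$, where $(h^2-1)r=2$. By
(\ref{Gam}), $J$ and $\dot J$ both vanish there, and convexity gives
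$J\ge0$ along the whole tangent line. So $B$ is a barrier, and it has
the sign of $h-h_*$.

Consider a stable vacuum, so that $v(L)\ge0$ by (\ref{nec}). If
$h(0)\ge h_*$, then $\Delta(0)\le0$. Eq.(\ref{gron}) gives
$B(h_{vis})\ge v(L)\ge0$, that is $h_{vis}\ge h_*$. This is the last
assertion of (C).

It remains to treat the case in which $h(0)$ and $h_{vis}$ are both
smaller than $h_*$. Let $z_0$ be the first point at which $h\ge0$.
Since $u$ is convex, $u(z_0)\le1$ and $h\ge0$ on $[z_0,L]$. If $z_0=0$,
then $v(z_0)=0$. If $z_0>0$, we use on $[0,z_0]$ the line
$\frac32-h$. It is a barrier for $h\le0$, since (\ref{line}) gives
$J\ge4(1+|h|)-3-\frac32|h|>0$, and the trajectory starts below it. In
both cases $v(z_0)\le\frac32$. For the barrier (\ref{bar}) we thus have
\be
\Delta(z_0)\le\tfrac32+\sqrt3~,\qquad\Delta(L)\ge h_*-h_{vis}~.
\label{ends}
\ee
Substituting $Q=h'+h^2-1$ in the exponent of (\ref{gron}),
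\be
\int_{z_0}^L(h+2QB)\,dz=\int_{z_0}^L(h+2U)\,dz
+2\int_{h(z_0)}^{h_{vis}}B\,dh~.
\ee
Both limits of the last integral lie in $[0,h_*]$, so the last term is
at least $-h_*^2>-3$. For $h\ge0$, $U$ is negative only when
$1<h<h_*$, and there
\be
-2U\le4h\,(h-1)(\sqrt3-h)\le(\sqrt3-1)^2\,h<\tfrac35\,h~.
\ee
The first term is therefore at least
$\frac25\int h\,dz\ge\frac25\ln(1/\eps)$. Eqs.(\ref{gron}) and
(\ref{ends}) now give
\be
h_*-h_{vis}\le\left(\tfrac32+\sqrt3\right)e^3\,\eps^{2/5}
<65\,\eps^{2/5}~,
\ee
which is Eq.(\ref{main}). For $\eps\le10^{-16}$ the correction is below
$3\times10^{-5}$, and (\ref{encl}) yields $\xi<0.54$.

We next complete the proof of (D), which shows that $C_*$ cannot be
lowered. For $0<\xi<\frac12$ we need $h_{vis}>\sqrt3$. Choose a
constant $Q=\mu^2-1$ with $\sqrt3<\mu<h_{vis}$, and
$u\propto\sinh\mu(z+z_h)$. Then $Q>2$, and $z_h$ and $L$ can be chosen
to give the required $h_{vis}$ and any $\eps$.

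For $\frac12\le\xi<C_*$ we need $h_*<h_{vis}\le\sqrt3$. Choose
$h_a\in(\sqrt3,h_c)$ so close to $h_c$ that
$B_*(h_a)-b(h_a)<B_*(h_{vis})$. We build the solution in two stages.

In the first stage $h=h_a$ and $Q=h_a^2-1$. Eq.(\ref{ric}) becomes
$v'=-\Gamma(h_a,v)/Q$, so $v$ rises from zero towards $b(h_a)$. After a
sufficiently long interval, $|\Delta|<B_*(h_{vis})$.

In the second stage we take $Q=2/r$, evaluated on $B_*$. Then
\be
h'=-\frac{(h^2-1)\sqrt\Gamma}{2+\sqrt\Gamma}<0~,
\ee
and $h$ reaches $h_{vis}$ within a finite interval. The right hand side
of (\ref{Del}) vanishes, so $\Delta'=-[h+Q(v+B_*)]\Delta$. As long as
$|\Delta|<B_*(h_{vis})$ we have $v>0$, and hence $|\Delta|$ decreases.
It follows that $v(L)>0$.

By continuous dependence on $Q$, this remains true when the corner of
$h(z)$ between the stages is rounded off, keeping $h'$ between its two
one-sided values. We obtain a smooth profile with $Q>0$ and
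$\lambda_1>4$, and so a stable model. Lengthening the first stage only
raises $v(L)$, and it lowers $\eps$ continuously to zero. This proves
(D).

The hierarchy in these examples can also be generated by an ordinary RS
throat. One may precede the first stage by a region of constant
$Q\in(2,h_a^2-1)$, in which $h$ falls from an arbitrarily large value
to $h_a$. This region is nearly AdS$_5$ where $h\gg1$, and $v$ stays
nonnegative throughout it.

\begin{table}[h]
\begin{tabular}{cccc}
\hline\hline
\multicolumn{4}{c}{Upper polygon}\\
~Segment in the $(h,B)$ plane~ & ~$J$ (right end)~ &
~$\dot J$ (right end)~ & \\ \hline
$(1.92,\,0.212)\to(1.84,\,0.162)$ & $0.0020$ & $-0.34$ & \\
$(1.84,\,0.162)\to(1.76,\,0.090)$ & $0.0007$ & $-0.89$ & \\
$(1.76,\,0.090)\to(1.69,\,0)$ & $0.0113$ & $-1.77$ & \\ \hline
\multicolumn{4}{c}{Lower polygon}\\
~Segment in the $(h,B)$ plane~ & ~$J$ (right end)~ &
~$J$ (left end)~ & ~$(h^2-1)r$ (left end)~\\ \hline
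$(1.90,\,0.194)\to(1.84,\,0.148)$ & $-0.045$ & $-0.0046$ & $2.12$\\
$(1.84,\,0.148)\to(1.78,\,0.085)$ & $-0.091$ & $-0.0127$ & $2.23$\\
$(1.78,\,0.085)\to(1.72,\,0)$ & $-0.148$ & $-0.0134$ & $2.33$\\
\hline\hline
\end{tabular}
\caption{Two polygons which enclose $B_*$. The vertices are exact. The
other entries are rounded values obtained directly from Eqs.(\ref{J})
and (\ref{line}).}
\label{tab}
\end{table}

Finally we establish (\ref{encl}), by applying the comparison rule to
the polygons of Table~\ref{tab}. The tangent line at $h_c$ is a
barrier, so its slope is at most $f$, and this gives
$B_*(1.92)<0.2118$. The upper polygon thus starts above $B_*$. At the
right end of each of its segments $J>0$ and $\dot J<0$. By convexity
$J>0$ on the whole segment, so the slope is at most $f$. Hence
$h_*\ge1.69$.

The lower polygon starts below $B_*$, since $B_*(1.9)>b(1.9)>0.194$. On
each of its segments $J<0$ at both ends, and hence throughout. The
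quantity $(h^2-1)r$ increases with $h$ and exceeds $2$ at the left end.
By (\ref{Gam}) the slope is then at least $f$. Hence $h_*\le1.72$,
which completes the proof of (\ref{encl}) and of (C).

Neither stability nor the gradient term in Eq.(\ref{kdef}) can be
dropped from (C). Without stability, the solutions of \cite{DMS} reach
arbitrarily large $\xi$. As for the gradient term, take $W=0$
\cite{KLO}, so that $Q=4(h^2-1)$, and start from $h(0)^2>\frac32$. Then
$Q>2$ everywhere, so $v(L)>0$ and the model is stable for large
$\kappa$. Since $u$ grows without limit, any $\eps$ is possible. Thus
positive $\Omega$, unlike the case treated in (A), cannot be bounded by
a multiple of $\eps^2\max|W|$.

In summary, we have determined the range of the cosmological constant
in stable two-brane models with a large hierarchy and an arbitrary
scalar sector. As $\eps\to0$ it is, apart from the question of the
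upper end point,
\be
-1\le\frac{\Omega}{3k^2\eps^2}<C_*~,\qquad0.51<C_*<0.54~.
\ee
The visible tension is $\pm12M^3k\sqrt{1+\xi}$, and the plus sign is
available only for $\Omega<0$. Writing $\omega^2=10^{-N}$, the
condition $N\ge2n$ obtained in \cite{DMS} for anti-de Sitter branes
therefore holds for de Sitter branes too. For $n=16$ the Hubble rate
measured on the visible brane, $\sqrt K/\eps$, is below $0.74\,k$ in
every stable model. The bound is far above the observed value of
$\Omega$ and does not explain it. Our proof covers classical linear
stability in two-derivative gravity with minimally coupled scalars.
Whether brane curvature terms or quantum stresses can enlarge the range
remains open.

\begin{thebibliography}{99}
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}
(1999) 3370, hep-ph/9905221.
\bibitem{DMS} S. Das, D. Maity and S. SenGupta, arXiv:0711.1744.
\bibitem{bent} N. Kaloper, hep-th/9905210; O. DeWolfe, D. Z. Freedman,
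S. S. Gubser and A. Karch, Phys. Rev. {\bf D62} (2000) 046008,
hep-th/9909134; A. Karch and L. Randall, hep-th/0011156.
\bibitem{GW} W. D. Goldberger and M. B. Wise, Phys. Rev. Lett. {\bf 83}
(1999) 4922, hep-ph/9907447.
\bibitem{KMS} R. Koley, J. Mitra and S. SenGupta, arXiv:0809.4102.
\bibitem{BS} I. Banerjee and S. SenGupta, arXiv:1705.05015;
A. Karmakar and S. SenGupta, arXiv:2605.18403.
\bibitem{GS} U. Gen and M. Sasaki, Prog. Theor. Phys. {\bf 105} (2001)
591, gr-qc/0011078.
\bibitem{CF} J. M. Cline and H. Firouzjahi, hep-ph/0005235.
\bibitem{FK} A. V. Frolov and L. Kofman, hep-th/0309002.
\bibitem{multi} S. M. Aybat and D. P. George, arXiv:1006.2827; see also
M. Toharia, M. Trodden and E. J. West, arXiv:1002.0011.
\bibitem{KLO} P. Kanti, S. Lee and K. A. Olive, hep-ph/0209036.
\bibitem{janus} D. Bak, M. Gutperle and S. Hirano, hep-th/0304129.
\bibitem{GKL} G. W. Gibbons, R. Kallosh and A. Linde, hep-th/0011225.
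\end{thebibliography}

\end{document}
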